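# Exact Magneto-Absorption Profiles of Semiconductors with Point Defects at High Landau Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magneto-absorption profile of electron-hole pairs scattered by point defects in a bulk semiconductor is obtained exactly in the limit of large Landau number. All Landau bands, all orders of scattering and all vertex corrections are included. The profile is given by a cubic equation for an infinitely heavy hole, and by one further integration for any other mass ratio. The absorption of free pairs never falls below the continuum of the lower bands, so defects produce no Fano antiresonance. They split the heavy-hole peak if and only if they are attractive, their phase shift is below $\pi/6$, and their density lies below an explicit critical curve. A zero-range electron-hole attraction does produce an antiresonance, and its profile is found in closed form.

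---

The interband absorption of bulk semiconductors in a magnetic field shows asymmetric resonances with a dip on the high-energy side. Glutsch *et al.* [1] attributed them to the Coulomb coupling of a magneto-exciton to the continua of lower Landau bands. Belitsky, Cantarero, and Pavlov [2] proposed that at large Landau number $N$ the elastic scattering of free pairs is sufficient. They used an infinitely heavy hole, point defects, a truncated sum over bands and the lowest-order self-energy. This self-energy diverges at each bare threshold, and the calculated absorption has a deep minimum there.

Exact densities of states are known for the lowest Landau level [3] and for channels with a common threshold coupled by Gaussian white noise [4]. For higher levels one uses the self-consistent Born or $T$-matrix approximation [5], supported in two dimensions by estimates of crossed diagrams [6]. Attractive defects are known to create quasi-bound states below each threshold [7]. The closest work is that of Ioselevich and Peshcherenko [8] on tubes and strips with weak impurities. They found a Fano-like splitting of the resistivity below a crossover density, and treated the immediate vicinity of the threshold by estimates and self-consistent approximations.

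We show here that the three-dimensional problem is exactly solvable as $N\to\infty$, for defects of any strength and either sign. We prove that the self-consistent $T$-matrix equation becomes exact, and we remove the restriction to a heavy hole. The solutions are Eqs. (12) and (17). They imply that the minimum of Ref. [2] is an artifact of the lowest order, Eq. (19), and they determine when a split peak does occur, Eq. (23).

Let $l$ be the magnetic length, $\mu$ the reduced mass, $\omega_c$ its cyclotron frequency, and $b=2N+1$. We measure lengths in units of $R_c=l\sqrt b$ and define the detuning

$$x=\frac{\hbar\omega-E_g-(N+\frac12)\hbar\omega_c}{\hbar\omega_c/2b}.$$

On this scale band $N$ and the continuum below it absorb comparably. With a broadening $\eta>0$ and $\zeta=x+i\eta$, the absorption of free pairs, relative to that of the clean crystal in zero field, is

$$\mathcal A=\frac1{\beta V}\Big\langle\sum_{a,a'}\Big|\int\varphi_a^*\chi_{a'}\,d^3r\Big|^2\,{\rm Im}\frac1{\lambda_eE_a+\lambda_hE'_{a'}-\zeta}\Big\rangle. \tag{1}$$

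Here $\beta=b/4\pi$ and $\lambda_{e,h}=\mu/m_{e,h}$. The volume $V=L^3$ is a torus with an integer number of flux quanta. The eigenfunctions $\varphi_a,\chi_{a'}$ and eigenvalues $E_a,E'_{a'}$ belong to operators $H_e$ and $H_h$. Each consists of

$$H_0=(-i\nabla-\mathbf A)^2-b^2,$$

with eigenvalues $2b(j-N)+k^2$, $j\ge0$, and the zero-range potentials of the same defects. We do not factorize the average in Eq. (1).

The defect positions $\mathbf r_1,\dots,\mathbf r_M$ are Poisson distributed with physical density $n_i$. For a scattering length $a$ and phase shift $\delta$ we put

$$\nu=4\pi n_il^2R_c,\qquad u=\frac{l}{a\sqrt b}=-\cot\delta,$$

so that $\langle M\rangle=\nu\beta V$. The electron and the hole may have different values $u_e$ and $u_h$. Limits are taken at fixed $\nu>0$, $u$ and $\zeta$, with $L\to\infty$ first and $N\to\infty$ second. Equivalently, $L$ grows sufficiently fast with $N$.

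Write $e_{\mathbf r}=\beta^{-1/2}\delta_{\mathbf r}$, $X[\mathbf r]=e_{\mathbf r}^\dagger Xe_{\mathbf r}$, and ${\rm tr}={\rm Tr}/\beta V$. The brackets $\langle\cdots\rangle$ average over the defects and over a uniformly distributed point $\mathbf r$. With $G_0=(H_0-\zeta)^{-1}$ and $\Phi=(e_{\mathbf r_1},\dots,e_{\mathbf r_M})$, the exact Green function is [9]

$$G=G_0-G_0\Phi T\Phi^\dagger G_0,\qquad T=(u+\Gamma)^{-1},\qquad \Gamma=\Phi^\dagger G_0\Phi. \tag{2}$$

Diagonal elements of a single Green function are defined by subtracting $1/4\pi|\mathbf r-\mathbf r'|$ from its kernel. No cutoff on the bands is then needed.

For $L\to\infty$, $G_0[\mathbf r]$ is the sum $\sum_j[2b(j-N)-\zeta]^{-1/2}$, understood as a Hurwitz zeta function [10]. The terms $j<N$ give $i+O(N^{-1/2})$, and the terms $j>N$ give $O(N^{-1/2})$. Hence

$$G_0[\mathbf r]\to g_0(\zeta)=i+(-\zeta)^{-1/2}. \tag{3}$$

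By Eq. (2), one more defect at $\mathbf r$ changes $G$ into

$$G'=G-\frac{Ge_{\mathbf r}e_{\mathbf r}^\dagger G}{u+G[\mathbf r]}. \tag{4}$$

We use two standard facts about the Poisson distribution [11]. If $f'-f$ is the bounded change of a quantity $f$ when a defect is added at $\mathbf r$, then

$$\partial_\nu\langle f\rangle=\beta V\langle f'-f\rangle,\qquad {\rm Var}\,f\le\nu\beta V\langle|f'-f|^2\rangle. \tag{5}$$

The solution rests on a self-averaging property. *Let $\mathcal G$ be a product of a fixed number of Green functions (2), each with its own nonreal $\zeta$ and its own real $u$. Then*

$$\big\langle\,\big|\mathcal G[\mathbf r]-\langle\mathcal G[\mathbf r]\rangle\big|\,\big\rangle\to0. \tag{6}$$

To prove this, let $X$ be $\mathcal G$ minus the same product for the clean crystal, whose diagonal becomes independent of $\mathbf r$ as $L\to\infty$. Below, $C$ denotes constants that depend only on $\nu$, the energies and the number of factors. Put $\|X\|_1={\rm tr}|X|$ and $\|X\|_2^2={\rm tr}X^\dagger X$.

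Every Green function has norm at most $1/|{\rm Im}\,\zeta|$. Thus $X$ has norm at most $C$ and rank at most $CM$, so $\langle\|X\|_1^2\rangle$ and $\langle\|X\|_2^2\rangle$ are bounded. By Eq. (4), one added defect changes $X$ by at most $C/\beta V$ in the norm $\|\cdot\|_1$. The proof has three steps.

First, $X$ is concentrated near the energy shell. Let $P=P_K$ project on $|H_0|\le K$, with $K$ large and fixed. For a single Green function, the range of $X$ lies in the span of the vectors $G_0e_{\mathbf r_j}$. Let $Q$ project on this span, and put

$$B=\Phi^\dagger|G_0|^2\Phi,\qquad B_K=\Phi^\dagger(1-P)|G_0|^2\Phi\le B.$$

If $n(\varepsilon)$ counts the eigenvalues of $B$ below $\varepsilon$, then

$${\rm Tr}(1-P)Q={\rm Tr}B^{-1}B_K\le n(\varepsilon)+\varepsilon^{-1}{\rm Tr}B_K .$$

Now $B\ge(J+|\zeta|)^{-2}Y$, where $Y=\Phi^\dagger P_J\Phi$. With $d={\rm tr}P_J$, Poisson statistics give

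$$\langle{\rm Tr}(Y-d)^2\rangle=\beta V[\nu^2d+o(1)],\qquad \langle{\rm Tr}B_K\rangle=\nu\beta V\,{\rm tr}(1-P)|G_0|^2 .$$

The term $\nu^2d$ comes from the off-diagonal elements of $Y$. For $\varepsilon=d/[2(J+|\zeta|)^2]$ we have $n(\varepsilon)\le4d^{-2}{\rm Tr}(Y-d)^2$.

By Eq. (3), $d\to2(J+\sqrt J)/\pi$, and ${\rm tr}(1-P)|G_0|^2$ has a limit not exceeding $C/K$. The choice $J=\sqrt K$ therefore gives

$$\langle{\rm tr}(1-P)Q\rangle\le CK^{-1/2}+o(1).$$

We combine this with $\|(1-P)X\|_1\le\|(1-P)Q\|_2\|X\|_2$, and argue in the same way for $X^\dagger$. The result is

$$\langle\|X-PXP\|_1\rangle\le CK^{-1/4}+o(1). \tag{7}$$

The same bound holds for a product. Indeed, expand it in the factors $G_0$ and $G-G_0$. Every term of $X$ contains some $G-G_0$, and $P$ commutes with the $G_0$ on either side. Since the spatial mean of $|X[\mathbf r]|$ is at most $\|X\|_1$, it remains to study $(PXP)[\mathbf r]$. Its Fourier coefficients are

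$$c_{\mathbf q}={\rm tr}\,O_{\mathbf q}^\dagger X,\qquad O_{\mathbf q}=Pe^{i\mathbf q\cdot\mathbf r}P .$$

Second, consider the long waves, $q_\perp\le q_0$ and $|q_z|\le q_0^2$, with $q_0\ge1$ fixed. The ensemble is invariant under all translations along the field and under transverse magnetic translations by $2\pi/bL$. Hence $\langle c_{\mathbf q}\rangle=0$ for these $\mathbf q\ne0$ when $L$ is large. By Eq. (5), ${\rm Var}\,c_{\mathbf q}\le C/\beta V$. There are at most $Cq_0^4V$ such waves, so

$$\sum_{\rm long}{\rm Var}\,c_{\mathbf q}\le Cq_0^4/b . \tag{8}$$

Third, consider the remaining waves. On the torus, $e^{i\mathbf q\cdot\mathbf r}$ is the product of a shift of $k$, a unitary translation of the guiding center, and an oscillator displacement [12]. The matrix elements $F_{j'j}$ of the displacement have moduli depending on $\xi=q_\perp^2/2b$.

The $O_{\mathbf q}$ with $|q_x|,|q_y|<bL/2$ are mutually orthogonal under the trace. The others contribute nothing as $L\to\infty$, because $F_{j'j}$ decays as a Gaussian in $q_\perp$ and $O_{\mathbf q}=0$ for $|q_z|>2(b^2+K)^{1/2}$. Bessel's inequality gives

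$$\sum_{\rm short}\langle|c_{\mathbf q}|^2\rangle\le C\sup_{\rm short}S(\mathbf q)+o(1),$$

where $S(\mathbf q)$ is the limit of $\|O_{\mathbf q}\|_2^2$ as $L\to\infty$, attained uniformly in $\mathbf q$:

$$S(\mathbf q)=\frac1\pi\sum_{j,j'\le N}|F_{j'j}|^2\,\big|I_j\cap(I_{j'}-q_z)\big| . \tag{9}$$

The sets $I_j=\{k:|2b(j-N)+k^2|\le K\}$ are disjoint for $b>K$. Their lengths are $|I_N|=2\sqrt K$ and $|I_j|\le CK[b(N-j)]^{-1/2}$ for $j<N$.

Suppose that $q_\perp>q_0$. The diagonal elements $F_{jj}(\xi)=e^{-\xi/2}L_j(\xi)$ obey the uniform bound [13]

$$|F_{jj}(\xi)|\le C\{[(2j+1)\xi]^{-1/4}+(2j+1)^{-1/3}\}.$$

The composition law for displacements gives

$$\Big|\sum_{j'}|F_{j'j}(\xi)|^2e^{ij'\theta}\Big|=\big|F_{jj}\big(4\xi\sin^2\tfrac\theta2\big)\big| .$$

Since $|\sin(\theta/2)|^{-1/2}$ is integrable, Fourier inversion in $\theta$ yields

$$|F_{j'j}|^2\le C\Big(\frac b{2j+1}\Big)^{1/3}\big(q_\perp^{-1/2}+b^{-1/3}\big).$$

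Summing with the weights $|I_j|$, we find $S\le CK(q_0^{-1/2}+b^{-1/3})$.

Suppose instead that $q_\perp\le q_0$ and $|q_z|>q_0^2$. For large $b$,

$$\sum_{j'}(j-j')^2|F_{j'j}|^2=\xi^2+(2j+1)\xi\le q_0^2 .$$

Thus $|F_{j'j}|^2\le\min(1,q_0^2/n^2)$, where $n=j-j'$. At fixed $n$, the momenta counted in Eq. (9) satisfy $|2kq_z+q_z^2-2bn|\le2K$. They lie in one interval of length $2K/|q_z|$. The sum over $n$ gives $S\le CK/q_0$.

By Parseval's identity, the left side of Eq. (6) is therefore at most

$$CK^{-1/4}+C\big(Kq_0^{-1/2}+Kb^{-1/3}+q_0^4/b\big)^{1/2}+o(1).$$

Letting $N$, then $q_0$, then $K$ tend to infinity proves Eq. (6).

We now switch on the defects one at a time, as Marchenko and Pastur did for random matrices [14]. Let $\bar g(\zeta,\nu)=\langle G[\mathbf r]\rangle$. Equations (4) and (5) give the exact relation

$$\partial_\nu\bar g=-\Big\langle\frac{G^2[\mathbf r]}{u+G[\mathbf r]}\Big\rangle . \tag{10}$$

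The averaged quantity is, up to sign, the trace of the rank-one operator $G'-G$, so it is bounded by $2/\eta$. The functions $\bar g$ are thus locally bounded, analytic in $\zeta$ and uniformly Lipschitz in $\nu$. Every sequence of them has a locally uniformly convergent subsequence.

Its limit $g$ satisfies ${\rm Im}\,g\ge0$ and $|g-g_0|\le2\nu/\eta$. Hence ${\rm Im}\,g>0$ at large $\eta$, and everywhere by the minimum principle. Since $\langle G^2[\mathbf r]\rangle=\partial_\zeta\bar g$, Eq. (6) and bounded convergence turn the integrated form of Eq. (10) into

$$\partial_\nu g+\frac{\partial_\zeta g}{u+g}=0,\qquad g(\zeta,0)=g_0(\zeta). \tag{11}$$

Put $t(Z)=1/[u+g_0(Z)]$, so that $|t|\le1$ and ${\rm Im}\,t<0$. The map $Z\mapsto\zeta-\nu t(Z)$ sends the upper half-plane into a compact subset of itself. It has a unique fixed point $Z$ by the Schwarz lemma.

The line $Z+\nu't(Z)$, $0\le\nu'\le\nu$, stays in the upper half-plane and ends at $\zeta$. Along it, Eq. (11) is a linear homogeneous equation for $g-g_0(Z)$ with zero initial value. Hence $g(\zeta,\nu)=g_0(Z)$, whatever the subsequence.

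For an infinitely heavy hole, Eq. (1) is ${\rm Im}\,\bar g$. Writing $s=(-Z)^{-1/2}$, we obtain

$$\boxed{\ \mathcal A\to1+{\rm Im}\,s,\qquad \zeta=-\frac1{s^2}+\frac{\nu}{u+i+s}\ } \tag{12}$$

where $s$ is the only root of this cubic with ${\rm Re}\,s>0$ and ${\rm Im}\,s>0$.

For a finite hole mass, a convolution of two Lorentzians converts Eq. (1) into

$$\mathcal A=\frac1\pi\int\langle D(y)\rangle\,dy,\qquad D={\rm tr}\,[{\rm Im}\,G_e(\zeta_e)\,{\rm Im}\,G_h(\zeta_h)], \tag{13}$$

with $\zeta_e=\zeta+\lambda_hy$ and $\zeta_h=\zeta-\lambda_ey$. We need the limit $p$ of $\langle{\rm tr}\,G_eG_h\rangle$ for energies in either half-plane, with $g_0(\zeta^*)=g_0(\zeta)^*$. By Eq. (4), one added defect changes ${\rm Tr}\,G_eG_h$ by the bounded amount

$$-\frac{(G_eG_hG_e)[\mathbf r]}{u_e+G_e[\mathbf r]}-\frac{(G_hG_eG_h)[\mathbf r]}{u_h+G_h[\mathbf r]}+\frac{(G_eG_h)[\mathbf r]\,(G_hG_e)[\mathbf r]}{(u_e+G_e[\mathbf r])(u_h+G_h[\mathbf r])}.$$

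Equation (6) applies to every factor. The argument that led to Eq. (11) now gives

$$(\partial_\nu+t_e\partial_{\zeta_e}+t_h\partial_{\zeta_h})\,p=t_et_h\,p^2,$$

where $t_{e,h}=1/(u_{e,h}+g_{e,h})$. Both $t_e$ and $t_h$ are constant along the lines used above. Therefore

$$p=\frac{\Pi}{1-\nu t_et_h\Pi},\qquad \Pi=\frac{g_0(Z_e)-g_0(Z_h)}{Z_e-Z_h}. \tag{14}$$

The vertex corrections thus reduce exactly to the ladder, and

$$\langle D\rangle\to\tfrac12{\rm Re}\,[p(\zeta_e,\zeta_h^*)-p(\zeta_e,\zeta_h)].$$

To integrate this limit we must control large $y$. Multiplying two copies of Eq. (2), with $\zeta_e-\zeta_h=y$, gives

$$yG_eG_h=G_e-G_h-(u_e-u_h)\,G_0(\zeta_e)\Phi T_eT_h\Phi^\dagger G_0(\zeta_h).$$

We have $D=\eta^2\|G_eG_h\|_2^2$ and $\eta\Phi^\dagger|G_0|^2\Phi={\rm Im}\,\Gamma$. Also $-{\rm Im}\,T=T^\dagger({\rm Im}\,\Gamma)T=T({\rm Im}\,\Gamma)T^\dagger$. It follows that

$$y^2D\le3\eta\,{\rm tr}\,({\rm Im}\,G_e+{\rm Im}\,G_h)+3(u_e-u_h)^2\,{\rm tr}\,({\rm Im}\,T_e\,{\rm Im}\,T_h). \tag{15}$$

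The matrix $-{\rm Im}\,T$ is positive, and its integral over all real $u$ is $\pi$ times the identity. For any bounded set $\mathcal U$ of pairs $(u_e,u_h)$, this gives

$$\int_{\mathcal U}y^2\langle D\rangle\,du_edu_h\le C_{\mathcal U}\,[1+{\rm tr}\,{\rm Im}\,G_0(\zeta_e)+{\rm tr}\,{\rm Im}\,G_0(\zeta_h)]. \tag{16}$$

By Eq. (3), ${\rm tr}\,{\rm Im}\,G_0(x+i\eta)$ converges locally uniformly to a bounded function of $x$. Its integral against $(1+x^2)^{-1}$ equals $\pi\,{\rm tr}\,{\rm Im}\,G_0(i+i\eta)$ and converges to the corresponding integral of the limit. The region $|y|>y_0$ therefore contributes $O(1/y_0)$ in the limit. For $|y|\le y_0$ bounded convergence applies, since $D\le{\rm tr}\,{\rm Im}\,G_e/\eta$.

The function $p(\zeta+\lambda_hy,\zeta^*-\lambda_ey)$ is analytic for ${\rm Im}\,y\ge0$ and behaves there as $2i/y+O(|y|^{-3/2})$. Closing the contour shows that it contributes exactly $1$ to $\mathcal A$. In the other term, $\Pi=s_e^2s_h^2/(s_e+s_h)$. Thus, for any finite masses,

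$$\boxed{\ \mathcal A\to1-\frac1{2\pi}{\rm Re}\int_{-\infty}^{\infty}dy\left[\frac{s_e+s_h}{s_e^2s_h^2}-\frac{\nu}{(u_e+i+s_e)(u_h+i+s_h)}\right]^{-1}} \tag{17}$$

Here $s_e$ and $s_h$ solve the cubic (12) at $(\zeta+\lambda_hy,u_e)$ and $(\zeta-\lambda_ey,u_h)$. The absolute error tends to zero when integrated over any bounded set of $(u_e,u_h)$.

For $u_e=u_h$, the last term of Eq. (15) is absent and this integration is unnecessary. In that case Eq. (14) becomes $(g_e-g_h)/(\zeta_e-\zeta_h)$ and Eq. (17) reduces to Eq. (12), as it must when $H_e=H_h$.

We can now decide whether defects produce an antiresonance. For the heavy hole, Eq. (12) shows that $\mathcal A$ exceeds the background value $1$. For finite masses the sign of the integral in Eq. (17) is not evident.

Denote the right side of Eq. (17) by $1+\Delta$. Replace $u_e+i$ and $u_h+i$, there and in the cubic, by arbitrary $c_e$ and $c_h$ in the upper half-plane. The roots remain unique and are analytic in these parameters. With $\kappa=1/s$ and $t=1/(c+s)$, the imaginary part of the cubic reads

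$$|{\rm Im}\,\kappa|\,\big(2{\rm Re}\,\kappa-\nu|st|^2\big)=\eta+\nu|t|^2\,{\rm Im}\,c . \tag{18}$$

The bracket in Eq. (17) equals $\kappa_e\kappa_h(\kappa_e+\kappa_h-\nu s_et_es_ht_h)$. By Eq. (18), its last factor has real part at least $\eta(|s_e|+|s_h|)/2$. Since $|s|\le\eta^{-1/2}$, the integrand is bounded by $2\eta^{-3/2}$.

For ${\rm Im}\,c_{e,h}\ge\gamma>0$ the integrand is also uniformly $O(|y|^{-3/2})$, because $|Z-\zeta|\le\nu/\gamma$. In this domain $\Delta$ is therefore bounded, continuous, and harmonic in each of $c_e$ and $c_h$.

Absorption is nonnegative, so $\Delta\ge-1$ whenever ${\rm Im}\,c_e={\rm Im}\,c_h=1$. The substitution $s\to\gamma s$ gives

$$\Delta(\zeta/\gamma^2,\gamma c_e,\gamma c_h,\nu/\gamma)=\gamma\,\Delta(\zeta,c_e,c_h,\nu).$$

Hence $\Delta\ge-\gamma$ whenever ${\rm Im}\,c_e={\rm Im}\,c_h=\gamma$, for all $\zeta$ and $\nu$. Poisson's formula in each variable extends this bound to ${\rm Im}\,c_{e,h}\ge\gamma$. We now fix $c_{e,h}=u_{e,h}+i$ and let $\gamma\to0$. The result is

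$$\boxed{\ \lim\mathcal A\ge1\ } \tag{19}$$

*The limiting absorption of free pairs never falls below the continuum, for any masses, scattering lengths and defect density.*

We next find the shape of the heavy-hole profile (12) as $\eta\to0$. Since $st=1/(1+c\kappa)$, Eq. (18) keeps $\kappa$ away from zero. For bounded $x$ it then keeps $Z$ in a compact part of the upper half-plane. The limit of $Z$ is a fixed point of a bounded analytic self-map of that half-plane, so it is unique and attracting. Thus $s(x)$ is analytic in $x$, $u$ and $\nu$, and $d\zeta/ds\ne0$.

At the bare threshold the cubic reduces to a quadratic, and

$$s(0)=\frac{1+\sqrt{1+4\nu(u+i)}}{2\nu}. \tag{20}$$

For dilute defects the absorption there tends to *twice* the background. The minimum of Ref. [2] arises from expanding the self-energy $\nu/(u+g)$ to order $u^{-2}$ and inserting the bare $g_0$, which diverges at threshold. The exact self-energy never exceeds $\nu$ in modulus.

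A minimum between two peaks, above the background, is still possible. Put

$$s=\tau(\sigma+i),\qquad U=u/\tau,\qquad v=1+1/\tau,\qquad W=U^2+v^2 .$$

The condition ${\rm Im}\,\zeta=0$ says that $s(x)$ traces the regular level curve

$$\nu=\hat\nu(\sigma,\tau)\equiv\frac{2\sigma[(\sigma+U)^2+v^2]}{(1+\tau)(1+\sigma^2)^2}. \tag{21}$$

The profile $1+\tau(x)$ is stationary where $\partial_\sigma\hat\nu=0$, that is, where

$$\sigma^4+4U\sigma^3+3(W-1)\sigma^2-4U\sigma-W=0. \tag{22}$$

A stationary point is degenerate precisely when this root is multiple.

For $u\ge0$, Descartes' rule and $W>1$ give a single simple positive root. Each height $\tau$ is then reached at most twice. Since $\tau\to0$ as $x\to\pm\infty$, there is exactly one peak.

In general, Eq. (22) and its derivative in $\sigma$ are linear in $U$ and $W$. Solving them gives

$$-U=\frac{\sigma(3\sigma^4-2\sigma^2+3)}{2(3\sigma^4+1)},\qquad W=\frac{\sigma^2(\sigma^4+3)}{3\sigma^4+1},\qquad v=\frac{\sqrt3\,\sigma(1+\sigma^2)^2}{2(3\sigma^4+1)}.$$

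The derivative $dv/d\sigma$ has the sign of $(\sigma^2-1)(3\sigma^4-6\sigma^2-1)$, and $v(1)<1$. The requirement $v>1$ therefore means $\sigma>\sigma_0$, where $\sigma_0\approx2.69$ is the only positive solution of $v=1$. Degenerate stationary points occur exactly on the curve

$$\boxed{\ u=-\frac{\sigma(3\sigma^4-2\sigma^2+3)}{\sqrt3\,\sigma(1+\sigma^2)^2-2(3\sigma^4+1)},\qquad \nu_c=\frac{2\sigma^3}{3\sigma^4+1}-\frac{4\sigma^2}{\sqrt3\,(1+\sigma^2)^2}\ } \tag{23}$$

with $\sigma>\sigma_0$. Along this curve

$$\frac{d|U|}{dv}=\sqrt3\Big[1+\frac{8\sigma^2}{3\sigma^4-6\sigma^2-1}\Big]$$

decreases. Thus $|U|$ is concave in $v$ and positive at $v=1$, so $|u|=|U|/(v-1)$ decreases from $\infty$ to $\sqrt3$. The curve is consequently a graph $\nu_c(u)$ over $u<-\sqrt3$, and $\nu_c$ vanishes at both ends. It divides the half-plane $\nu>0$ into two connected regions.

No stationary point can enter from $x=\pm\infty$, where $s\to0$. Indeed, Eq. (21) makes $\sin(2\arg s)$ of exact order $|s|^2$ there, locally uniformly in $u$ and $\nu$. Then $|{\rm Im}\,s^{-3}|\to\infty$, so $d\zeta/ds=2s^{-3}-\nu t^2$ cannot be real. The number of stationary points is therefore constant in each region.

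The outer region contains $u\ge0$, so the profile has one peak throughout it. In the inner region we take $\nu\to0$ at fixed $x<0$. With $s_0=|x|^{-1/2}$,

$$\tau=\frac{\nu s_0^3}{2[(s_0+u)^2+1]}+O(\nu^2).$$

For $u<-\sqrt3$, the leading term has a strict maximum and a strict minimum, at $s_0=2|u|\mp\sqrt{u^2-3}$. A minimum thus exists throughout the inner region. None exists on the curve itself, since it would persist into the outer region.

*The heavy-hole peak is therefore split if and only if $u<-\sqrt3$, that is, $0<\delta<\pi/6$, and $\nu<\nu_c(u)$.* For weak attraction $\nu_c\approx0.3/|u|$, which has the same scaling as the crossover density of Ref. [8]. The Born regime $\nu|u|\gg1$, where the expansion of Ref. [2] would apply, lies in the region of a single peak.

A dip below the continuum appears when the electron also interacts with the heavy hole. Let this interaction have zero range and parameter $w$, defined like $u$. By Eq. (4), a hole at $\mathbf r$ replaces $G[\mathbf r]$ by $wG[\mathbf r]/(w+G[\mathbf r])$. As usual for a contact exciton [15], the absorption is the imaginary part of this quantity. Equations (6) and (12) give

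$$\boxed{\ \mathcal A_w\to\frac{w^2(1+{\rm Im}\,s)}{|w+i+s|^2}\ } \tag{24}$$

At fixed $w$, this holds in probability over the defects and the hole position. It holds for the mean after integration over any bounded interval of $w$, because that integral is bounded by $\pi\max w^2$.

The background is now $w^2/(1+w^2)$. For attraction, $w<0$, and dilute defects, Eq. (24) has a peak near $x=-1/w^2$, followed by a dip on its high-energy side. By Eq. (20), the absorption at the bare threshold is $2w^2\nu^2[1+O(\nu)]$. The electron-hole interaction thus creates the antiresonance, in line with the mechanism of Ref. [1], and the defects fill it in.

These results are asymptotic in $N$, with the broadening removed last, and we have not estimated the corrections at small $N$. The long-range part of the Coulomb interaction is not included. It would be needed for a quantitative comparison with the measured spectra.
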